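\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[hmargin=.8in,vmargin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\di{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\mb{\mathbf}
\def\aa{\mathsf{a}}
\def\bb{\mathsf{b}}
\def\cc{\mathsf{c}}
\def\G{\mathcal{G}}
\def\T{\mathsf{T}}
\def\rint{\int^{\mathrm{reg}}}
\def\n{\nonumber}

\begin{document}

\title{\Large\textbf{All-Order Factorization of Inflation Correlators\\ in Soft Limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive particles leave nonanalytic terms in the soft limits of inflation correlators. For general loop graphs, an explicit formula has been available only for the leading nonlocal term, and under restrictions on the graph or its symmetry. We determine the complete soft expansion of every graph of massive scalars whose couplings are direct and have arbitrary power-law time dependence. We prove that the graph equals a finite sum of complex powers of the soft momentum times \emph{convergent} series, and that every coefficient factorizes into hard and soft pieces. The theorem covers nonlocal signals, local signals, squeezed bispectra and backgrounds at any loop order. Nonlocal signals are labeled by ordered pairs of cuts. When the internal vertices are de Sitter covariant, we prove that unequal pairs vanish to all orders, which establishes the conjectured absence of hybrid signals. When masses are resonant, the sum over cuts develops logarithms. As examples, we compute a family of multiloop hybrid signals in closed form, and the logarithmically enhanced signal of the double bubble.
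\end{abstract}

\section{Introduction}

Correlation functions at the end of inflation record the particles that were present during it. A heavy field appears as a complex power of a soft momentum $P$, that is, as an oscillation in $\log P$. These oscillations are the observables of cosmological collider physics \cite{CW,AM}. In many models they first arise from loops, and few massive loop graphs can be computed in full. General statements about their soft limits are therefore valuable.

The most general explicit statement is due to Qin and Xianyu \cite{QX}, building on \cite{TWZ,QX1}. They considered the \emph{nonlocal soft limit}, in which the momentum transfer $\mb P$ between two groups of external legs goes to zero. They found that the leading nonlocal signal at any loop order is the product of a left subgraph, a right subgraph, and a ``melon signal'' made of the lines of a minimal cut. Their work left several questions open. For loops, the formula holds only at leading order in $P$. When there are several minimal cuts, their Theorem 4 states that the sum over these cuts probably exhausts the leading signal of a de Sitter (dS) covariant graph, but does not prove it. Without covariance they found additional \emph{hybrid signals} in examples, with no general rule. Local signals and bispectra were outside their scope.

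Later work has gone in two directions. Ema and Mukaida \cite{EM} derived a cutting rule for general graphs from unitarity and causality. It locates the nonlocal signal but does not expand it. Expansions beyond leading order have been obtained one topology at a time: for bubbles and melons \cite{XZ,Qin,McC2}, bubble chains \cite{GS}, and recently the one-loop triangle \cite{McC1,Tri1,Tri2}. The factorization of the leading local and bispectrum signals is also known at one loop \cite{QX2,McC2}. In position space, all-loop bounds on the decay of covariant correlators were given in \cite{MM,Hol}. We know of no result that gives the full soft expansion of an arbitrary massive graph.

In this work we obtain that expansion. Our main results are the following:
\begin{enumerate}
\item In any soft limit with two scales, an arbitrary graph is a finite sum over \emph{regions}. Each region is a power of $P$ times a series with factorized coefficients. The series converge, so the formula is exact on a finite interval of $P$. No dS boost or dilatation symmetry of the couplings is needed. This is Theorem \ref{thm_main}.
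\item In the nonlocal soft limit, the signals are labeled by ordered pairs of irreducible cuts. Equal pairs give melon signals, and unequal pairs give all the hybrid signals. This is Theorem \ref{thm_pair}.
\item If the internal vertices are dS covariant, unequal pairs vanish to all orders. This is Theorem \ref{thm_cov}. Its leading term proves Theorem 4 of \cite{QX} for nonresonant masses. A condition on the masses is necessary: at equal masses the individual cuts can diverge, and the true signal then carries a logarithm.
\end{enumerate}

We use several established tools. The rotation to Euclidean AdS is from \cite{ST,DGK}, and Euler integrals for dS graphs appear in \cite{BHL,KS}. Our strategy is modeled on the flat-space analysis of Feynman integrals by sectors and Mellin transforms \cite{Hepp,Speer,BCM}. The outcome is an expansion by regions \cite{BS}, a method applied to particular dS graphs in \cite{BHS,McC1}. Convergence rests on a theorem of Cluckers, Comte, Rolin and Servi \cite{CCRS}.

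Sec.~\ref{sec_setup} defines the graphs and their regions. Sec.~\ref{sec_main} states and proves the factorization theorem, and Sec.~\ref{sec_nl} applies it to nonlocal signals. Examples are in Sec.~\ref{sec_ex} and conclusions in Sec.~\ref{sec_concl}. App.~\ref{app_conv} proves the convergence lemma, and App.~\ref{app_int} collects integrals.

\paragraph{Notations and conventions.} The metric is $(-\di\tau^2+\di\mb x^2)/\tau^2$. A scalar of mass $m>3/2$ has $\nu=\sqrt{m^2-9/4}$. Indices $\aa,\bb,\cc$ take values $\pm1$. We write $\Gamma[a,b,\cdots]=\Gamma(a)\Gamma(b)\cdots$, and a second row in the bracket denotes a denominator. The relation $A\lesssim B$ means $A\le\text{const}\times B$.

\section{Soft Limits and Their Regions}
\label{sec_setup}

\subsection{Specification of the graph}

We consider the connected Schwinger--Keldysh (SK) graphs for which the proofs of \cite{QX} are carried out:
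\begin{equation}
\label{eq_SK}
\G=\sum_{\{\aa_v\}}\int_{-\infty}^0\prod_v\Big[\ii\aa_v\,\di\tau_v\,(-\tau_v)^{p_v}e^{\ii\aa_vE_v\tau_v}\Big]\int_{\text{loops}}\prod_eD^{(\nu_e)}_{\aa\bb}(q_e;\tau,\tau').
\end{equation}
Each line $e$ is a massive Bunch--Davies propagator with momentum $\mb q_e$, and each loop has measure $\di^3\mb q/(2\pi)^3$. The external legs at a vertex $v$ inject momentum $\mb K_v$ and energy $E_v$. A vertex without external legs is \emph{internal}, and has $E_v=0$ and $\mb K_v=\mb0$. Graphs with conformal or massless external scalars are finite combinations of \eqref{eq_SK}. We define
\begin{equation}
\lambda_v\equiv p_v+4,
\end{equation}
so that an internal vertex is dS covariant when $\lambda_v=0$. We assume $\sum_v\lambda_v>3$, which ensures convergence when all vertices approach the future boundary together.

\paragraph{Rotated contour.} We implement the $\ii\epsilon$ prescription by setting $-\tau_v=e^{-\ii\pi\aa_v/2}z_v$ with $z_v>0$. The connection formulas for Bessel functions give \cite{ST,DGK}
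\begin{equation}
\label{eq_rot}
D_{\aa\bb}=\sum_{\cc=\pm}e^{-\ii\pi(\aa+\bb)\Delta/2}\,G_\mu,\qquad
G_\mu=-\frac{(zz')^{3/2}}{2\sin\pi\mu}\,I_\mu(qz_<)K_\mu(qz_>),
\end{equation}
where $\mu=\ii\cc\nu$ and $\Delta=3/2+\mu$. The SK indices can now be summed at each vertex:
\begin{align}
\label{eq_GW}
\G&=\sum_{\{\cc_e\}}\prod_v2\cos\Big[\frac\pi2\Big(p_v+\sum_{e\text{ at }v}\Delta_e\Big)\Big]\;W,\\
\label{eq_W}
W&=\int_0^\infty\prod_v\Big[\di z_v\,z_v^{p_v}e^{-E_vz_v}\Big]\int_{\text{loops}}\prod_eG_{\mu_e}(q_e;z,z').
\end{align}
For each line we introduce a Schwinger length $\ell$, using formula 6.653.1 of \cite{GR}:
\begin{align}
\label{eq_Schw}
G_\mu&=\frac{\Gamma(-\mu)}{2\pi}\int_0^\infty\frac{\di\ell}{\ell}\,(2\ell)^3\Big(\frac{zz'}{4\ell^2}\Big)^{\Delta}\,\phi\Big(\frac z\ell,\frac{z'}\ell\Big)\,e^{-\ell^2q^2},\\
\phi(\zeta,\zeta')&=e^{-(\zeta^2+\zeta'^2)/4}\,{}_0F_1\big(1+\mu;\zeta^2\zeta'^2/16\big).\n
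\end{align}
The function $\phi$ is entire and even in each argument. The large-argument behavior of $I_\mu$ gives, for $\zeta,\zeta'\geq0$,
\begin{equation}
\label{eq_phi}
|\phi|\lesssim(1+\zeta\zeta')^{-\mathrm{Re}\,\mu-1/2}\,e^{-(\zeta-\zeta')^2/4}.
\end{equation}
Every derivative of $\phi$ is bounded by a polynomial times the same Gaussian.

\paragraph{Regularization.} To regulate the ultraviolet (UV), we define the lines by \eqref{eq_Schw} and set everywhere
\begin{equation}
\Delta_e=\tfrac32+\mu_e-\delta .
\end{equation}
This regulator is covariant. Up to a constant, it replaces each propagator by the same function of invariant distance as in $4-2\delta$ dimensions. We take $\delta$ such that
\begin{equation}
\label{eq_UV}
(1+\delta)I>2L\quad\text{for every subgraph with $I\geq1$ lines and $L$ loops.}
\end{equation}
For a graph that is finite by power counting, one may set $\delta=0$.

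We shall see that $W$ converges when all $\mathrm{Re}\,\mu_e$ are large, and that it is meromorphic in $\theta\equiv(\{\mu_e\},\{p_v\},\delta)$. Where the integral does not converge, $W$ means this continuation. We call the masses \emph{nonresonant} if
\begin{equation}
\label{eq_NR}
\sum_em_e\nu_e\neq0\quad\text{for all $m_e\in\{0,\pm1,\pm2\}$ that are not all zero.}
\end{equation}

\subsection{Regions}

\paragraph{Soft limit.} Let $E_v(P)$ and $\mb K_v(P)$ be analytic near $P=0$, with $|\mb K_v|\lesssim E_v$. A quantity is \emph{hard} if it is nonzero at $P=0$, and \emph{soft} if it has a simple zero there. We require each $E_v$, and each partial sum of the $\mb K_v$, to be hard, soft, or identically zero. A vertex is hard if $E_v$ is hard, and we assume that there is at least one such vertex. We choose the unit of momentum so small that the kinematics is analytic, with no further zeros, for $0<P\le1$. The collapsed trispectrum and the squeezed bispectrum are both of this type.

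\paragraph{Physical picture.} A hard vertex is held at $z\lesssim1$ by its external legs. Any other vertex may stay at such late times, or may act much earlier, at $z\sim1/P$. Similarly, a line may have $\ell\sim1$ or $\ell\sim1/P$. Seen from the scale $1/P$, a connected group of late vertices is a single point on the future boundary. The vertices that act early are what the melon formula of \cite{QX} leaves out.

\paragraph{Definition.} A subgraph $H$ is a set of vertices together with some of the lines joining them. Let $N_H$ be its number of connected components. A \emph{leg} of $H$ is an end of a line $e\notin H$ that lies on a vertex of $H$. We define
\begin{equation}
\label{eq_omega}
\omega(H)=\sum_{\text{legs }j}\Delta_j-\sum_{v\notin H}\lambda_v-3(N_H-1).
\end{equation}
We call $H$ a \emph{region} if it satisfies four conditions:
\begin{enumerate}
\item[(R1)] $H$ contains all hard vertices.
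\item[(R2)] The total external momentum entering each component is not hard.
\item[(R3)] Each component contains a hard vertex.
\item[(R4)] Every line with both ends on one component belongs to $H$.
\end{enumerate}
The whole graph is a region, with $\omega=0$.

\section{All-Order Factorization of Arbitrary Graphs}
\label{sec_main}

\subsection{Factorization theorem}

Fix a region $H$. Choose a sign $\cc$ for each line that has a leg, and an integer $n_j\geq0$ for each leg.

The \emph{hard factor} $\G^{(X)}_{\cc,n}$ of a component $X$ is the SK integral of $X$ with two changes at each of its legs. A factor $(-1)^{n_j}(-\tau)^{\Delta_j+2n_j}$ is inserted, and the momentum $\mb q_j$ flows out. We write $\T\G^{(X)}_{\cc,n}$ for its Taylor series in $P$ and the $\mb q_j$, taken under the integral sign.

The \emph{soft factor} $\mathcal S_{\cc,n}$ is the graph with each component of $H$ shrunk to a point at $z=0$. At each leg we keep only the coefficient of $z^{\Delta_j+2n_j}$ in the integrand of \eqref{eq_Schw}. The vertices outside $H$ are integrated with their weights in \eqref{eq_GW}, and the signs of the lines between them are summed.

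The contribution of the region is
\begin{equation}
\label{eq_GH}
\G_H\equiv\sum_{\cc,n}\int_{\text{soft loops}}\mathcal S_{\cc,n}\prod_X\T\G^{(X)}_{\cc,n}
=\sum_\cc P^{\omega(H)}\sum_{m=0}^\infty A_{H,\cc,m}P^m .
\end{equation}
Finitely many terms contribute to each $A_{H,\cc,m}$. All integrals are defined by analytic continuation, which we make precise in the proof.

\begin{theorem}[All-order factorization]\label{thm_main}
Consider any graph \eqref{eq_SK} in any soft limit of Sec.~\ref{sec_setup}.
\begin{enumerate}
\item Let $p_v$ and $\delta$ be real, let \eqref{eq_UV} hold, and let the masses be nonresonant. There is $P_0>0$ such that, for $0<P<P_0$, every power series in \eqref{eq_GH} converges and
\begin{equation}
\label{eq_main}
\boxed{\;\G=\sum_{\mathrm{regions}\ H}\G_H\;}
\end{equation}
\item The coefficients $A_{H,\cc,m}$ are meromorphic in the masses, the $p_v$ and $\delta$. Along a generic line through any point of parameter space, each Laurent coefficient of $\G$ is obtained by expanding \eqref{eq_main} term by term. The result is a finite sum of terms $P^\omega(\log P)^k$ times convergent power series.
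\end{enumerate}
\end{theorem}
The second part covers equal masses, and also the poles and finite part of a UV divergent graph as $\delta\to0$.

\subsection{Proof of the factorization theorem}

\paragraph{Outline of the proof.} The weights in \eqref{eq_GW} are attached to individual vertices, so they distribute over the hard and soft factors. It is therefore enough to treat $W$. We study its Mellin transform
\begin{equation}
M(s)=\int_0^1\di P\,P^{-s-1}\,W(P),
\end{equation}
in which a term $AP^\omega$ of $W$ gives a pole $A/(\omega-s)$. There are three steps:
\begin{enumerate}
\item We divide the integral into sectors. In each, the integrand is a monomial times a smooth function.
\item We read off the poles of $M$, and show that their residues are the coefficients in \eqref{eq_GH}.
\item We use a separate argument that $W$ has \emph{some} convergent expansion in powers and logarithms. The poles then identify that expansion.
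\end{enumerate}

\paragraph{Sectors.} Call a line \emph{long} if $\ell_e$ exceeds $z$ at both of its ends, and \emph{short} otherwise. Write $\ell_e=u_e\rho_e$ with $\rho_e=\max(\ell_e,z,z')$. Then $u_e=1$ for a long line and $0<u_e<1$ for a short line.

The \emph{scales} are the $z_v$, the $\ell_e$ of the long lines, and two \emph{markers}, $1$ and $1/P$. Put the scales in increasing order, and let $t_i<1$ be the ratios of consecutive scales. We call $t_i$ a \emph{gap} if $t_i<1/2$. A \emph{sector} is a choice of long lines, of ordering, and of gaps. Its coordinates are the gaps $t$ and the remaining variables $y$, namely the other ratios and the $u_e$ of the short lines. Note that $P$ is the product of the ratios between the two markers.

The gaps divide the scales into \emph{levels}. A line belongs to the level of $\rho_e$, which is never below the levels of its ends. The vertices and lines below a gap $t_i$ therefore form a subgraph $H_i$. Finally, a short line with both ends in one level is called \emph{inner}.

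\begin{lemma}[Sector form]\label{lem_sector}
Assume \eqref{eq_UV} for $\mathrm{Re}\,\delta$. In each sector, the integrand of $M$ is
\begin{equation}
\label{eq_sector}
g(t,y)\,\di y\prod_{\mathrm{gaps}}t_i^{a_i-1}\di t_i,\qquad
a_i=\begin{cases}
d(H_i)&\text{below the marker }1,\\
\omega(H_i)-s&\text{between the markers},\\
\omega(H_i)&\text{above the marker }1/P,
\end{cases}
\end{equation}
where $d(H)\equiv\omega(H)+\sum_v\lambda_v-3$. The function $g$ is smooth for $0\le t_i\le1/2$. Each of its $t$-derivatives is bounded by an integrable function of $y$, locally uniformly in $s$ and $\theta$. If a gap $t_i$ lies above the marker $1$ and $H_i$ violates (R1) or (R2), then $g$ vanishes to all orders at $t_i=0$.
\end{lemma}

\noindent\emph{Proof:}

1. \emph{Choice of loop momenta.} List the lines by increasing level. Within each level, list the inner lines first, by increasing $\ell_e$. Build a spanning tree $T$ by keeping each line unless it closes a loop. Then $T\cap H_i$ spans every component of $H_i$.

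Each line $e\notin T$ closes a loop with earlier lines $f\in T$. The ratio $r_{fe}=\ell_f/\ell_e$ is thus a monomial in the gaps with nonnegative exponents, times a function of $y$ that is $\lesssim1/u_e$. If $e$ is inner, the only earlier lines touching vertices of its level are inner. Its loop then consists of inner lines, and $r_{fe}\le1$ does not depend on the gaps.

Use $\mb w_e=\ell_e\mb q_e$, for $e\notin T$, as loop variables. Let $\mb Q_f$ be the partial sum of external momenta routed through $f\in T$, and set $\boldsymbol\kappa_f=\ell_f\mb Q_f$. The loop integral equals $\Phi\prod_{e\notin T}\ell_e^{-3}$, where
\begin{equation}
\Phi=\int\prod_{e\notin T}\frac{\di^3\mb w_e}{(2\pi)^3}\exp\Big[-\sum_{e\notin T}\mb w_e^2-\sum_{f\in T}\Big(\boldsymbol\kappa_f+\sum_e\pm r_{fe}\mb w_e\Big)^2\Big].
\end{equation}
The sum of squares in the exponent is at least $|\mb w|^2$, and also at least $|\boldsymbol\kappa|^2/(1+|r|)^2$. Hence, for every $N$, the function $\Phi$ and its derivatives are bounded by $(1+|\boldsymbol\kappa|)^{-N}$ times a polynomial in $|r|$.

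2. \emph{Exponents.} Rescale all lengths in $H=H_i$ by a common factor, and count the explicit powers. A vertex of $H$ gives $p_v+1$, a line of $H$ gives $3$, a leg gives $\Delta_j$, and a loop of $H$ gives $-3$. By Euler's formula the total is
\begin{equation}
\sum_{v\in H}\lambda_v+\sum_{\text{legs}}\Delta_j-3N_H=d(H).
\end{equation}
A gap below the marker $1$ multiplies the lengths in $H_i$. A gap above it divides all the other lengths, which gives $d(H_i)-d(\G)=\omega(H_i)$. The factor $P^{-s}$ supplies the term $-s$. What remains in $g$, apart from powers of $y$, is the product of $\Phi$, the functions $\phi$, and the factors $e^{-E_vz_v}$.

3. \emph{The functions $\phi$.} For a long line, both arguments of $\phi$ are monomials in the ratios and are at most $1$, so $\phi$ is smooth in $t$. For an inner line, $\phi$ does not depend on the gaps. For any other short line the arguments are $1/u_e$ and $h/u_e$, where $h\le1/2$ is a monomial. Then $\phi$ and its $t$-derivatives are bounded by a power of $1/u_e$ times $e^{-1/(16u_e^2)}$. Consequently, \emph{any power of $1/u_e$ is harmless unless $e$ is inner.}

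4. \emph{Large arguments.} Let $Z$ be the largest of $1$, the $E_vz_v$, and the $|\mb Q_f|\rho_f$. Each nonzero $E_v$ or $|\mb Q_f|$ is of order $1$ or of order $P$. So each of these products is a smooth nonzero function times either a monomial in $t$ or the inverse of one. In the second case $1/t_i\lesssim Z$ for each gap that appears. A $t$-derivative therefore costs at most a power of $Z$. We claim that
\begin{equation}
\label{eq_Z}
Z\lesssim1+\sum_vE_vz_v+\sum_{f\in T\text{ not inner}}|\boldsymbol\kappa_f|/u_f .
\end{equation}

Only inner lines $f$ with $\mb Q_f\neq\mb0$ need an argument. Walk away from $f$ in $T$, along lines whose $\mb Q$ is of at least the same order as $\mb Q_f$. By momentum conservation, the walk can continue until it reaches a vertex whose $\mb K_v$ is of at least this order. There $E_v\gtrsim|\mb Q_f|$. If all lines on the walk are inner, $v$ is in the level of $f$, and $|\mb Q_f|\rho_f\lesssim E_vz_v$. Otherwise, the first line $f'$ that is not inner touches that level, and $|\mb Q_f|\rho_f\lesssim|\mb Q_{f'}|\rho_{f'}=|\boldsymbol\kappa_{f'}|/u_{f'}$. This proves \eqref{eq_Z}.

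It follows that every $t$-derivative of $\Phi\prod_ve^{-E_vz_v}$ is $\lesssim Z^{-N}$ for every $N$, up to harmless powers. Suppose now that a gap above the marker $1$ has $H_i$ violating (R1) or (R2). Then a hard vertex, or a tree line with hard $\mb Q_f$, lies above the gap. Hence $Z\gtrsim1/t_i$, and $g$ vanishes to all orders at $t_i=0$.

5. \emph{Inner lines.} By \eqref{eq_Schw} and \eqref{eq_phi}, an inner line contributes at most a constant times
\begin{equation}
\frac{\di u_e}{u_e}\,u_e^{1+2\delta}\exp\Big[-\frac{(1-z_</z_>)^2}{4u_e^2}\Big],
\end{equation}
with a further factor $u_e^{-3}$ if $e\notin T$. The ratios $z_</z_>$ along the inner tree lines are independent variables, and integrating each gives a factor $\lesssim u_e$. We are left with $u_e^{2+2\delta}$ for every inner line, and an extra $u_e^{-4}$ for those outside $T$. With the lines ordered by $\ell_e$, this is integrable if $(2+2\delta)I-4L>0$ for each initial set of lines. That is condition \eqref{eq_UV}. \hfill$\square$

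\medskip
When all $\mathrm{Re}\,\mu_e$ and $-\mathrm{Re}\,s$ are large, every gap has $\mathrm{Re}\,a_i>0$ or a $g$ that vanishes to all orders. So $M$ converges absolutely. The same proof at fixed $P$, with a single marker, shows that $W$ converges absolutely.

\paragraph{Regularized integrals.} For smooth $g$, the integral $\int_0^{1/2}\di t\,t^{a-1}g(t)$ continues meromorphically in $a$. Its poles are $g_m/(a+m)$, where $g_m$ is the $m$'th Taylor coefficient of $g$. Applying this to every gap and summing over sectors defines the regularized integral $\rint$. It agrees with the ordinary integral on any open set of parameters where the latter converges absolutely.

This also defines the hard and soft factors, since the proof of Lemma \ref{lem_sector} applies to them with a single marker. Their integrands differ from the original in only two ways. First, some vertices sit at $z=0$, and lines ending on them are never inner. Second, there are extra integer powers of $z_v$ and $\ell_e$, and polynomials in $\ell_e\mb q_e$. Negative powers of $\ell_e$ occur only on lines with a leg, where they are harmless.

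Up to integers, the gap exponents in these factors have the form $\pm[d(H')-d(H'')]$ for subgraphs $H''\subsetneq H'$. The imaginary part is $\sum m_e\cc_e\nu_e$, where $|m_e|\le2$ is the change in the number of legs on $e$. We check that some $m_e$ is nonzero, except when $H''$ is empty and $H'$ is the whole graph.
\begin{itemize}
\item If $H'$ and $H''$ have the same vertices, a line of $H'$ not in $H''$ has $|m_e|=2$.
\item If the added vertices form a nonempty proper subset of all vertices, a line leaving this subset has $|m_e|=1$.
\item If all vertices are added, a line missing from $H'$ has $|m_e|=2$.
\end{itemize}
In the exceptional case, either the exponent is positive or $g$ vanishes to all orders. By \eqref{eq_NR}, all the regularized integrals are thus finite at nonresonant masses.

We need two properties of $\rint$:
\begin{enumerate}
\item[(a)] It factorizes when the integrand is a product over independent groups of variables.
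\item[(b)] It vanishes when the integrand is homogeneous in the lengths, that is, \emph{scaleless}.
\end{enumerate}
To prove them, insert a factor $\rho^{\epsilon_\rho}$ for each integrated scale $\rho$. Each ordering then converges on its own open set of $\epsilon$. A product of two orderings is a finite union of joint orderings, so Fubini's theorem and continuation in $\epsilon$ give (a). For (b), fix the ordering of the integrated scales, and let $\rho$ be the largest. The ranges $\rho<1$ and $\rho>1$ give the same integral over ratios, multiplied by $\int_0^1\di\rho\,\rho^{a-1}=1/a$ and $\int_1^\infty\di\rho\,\rho^{a-1}=-1/a$ respectively. These cancel. By the finiteness just shown, we may then set $\epsilon=0$.

\paragraph{Pole structure.} By Lemma \ref{lem_sector}, the poles of $M$ in $s$ come from gaps between the markers. They lie at $s=\omega(H)+m$, with $m\geq0$ an integer and $H$ satisfying (R1) and (R2). The exponents of two such gaps in one sector have different imaginary parts, so the poles are simple.

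Fix $H$, and consider all sectors with a gap $t_i$ between the markers for which $H_i=H$. Keep the lengths in $H$ fixed, and write every other length as $\tilde z_v/P$ or $\tilde\ell_e/P$. At fixed $\tilde z$ and $\tilde\ell$, the gap $t_i$ is proportional to $P$ and all other sector coordinates are constant. Taylor expansion in $t_i$ is therefore the expansion of the integrand of $W$ in powers of $P$, which we write as $\sum_mP^{\omega(H)+m}f_{H,m}$.

At $t_i=0$, the sectors under consideration correspond one-to-one to pairs consisting of a sector for the lengths in $H$ and a sector for the rescaled lengths. Their sum gives the polar part
\begin{equation}
\label{eq_pole}
\frac{1}{\omega(H)+m-s}\rint f_{H,m}.
\end{equation}

\paragraph{Factorization of the residues.} To find $f_{H,m}$, first integrate over the loops of $H$ at fixed momenta of the other lines. Each component gives a Gaussian function of the momenta entering it. By (R1) and (R2), we can write $\mb q_e=P\tilde{\mb q}_e$ for every line outside $H$. The factors $e^{-\tilde\ell_e^2\tilde q_e^2}$ allow us to expand under the remaining loop integrals.

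The expansion in $P$ does three things. It Taylor expands each component in $P$ and the $\mb q_j$. It expands $\phi$ at each leg in $z/\ell=Pz/\tilde\ell$. It also expands the analytic functions $E_v/P$ and $\mb Q/P$ in the soft part. So $f_{H,m}$ is a finite sum of products, with one factor for each component of $H$ and one soft factor. By (a), its integral is the coefficient prescribed in \eqref{eq_GH}.

If (R3) fails, the offending component has no hard energy or momentum, and its Taylor coefficients are scaleless. If (R4) fails, the offending line becomes a closed loop at a point with $z=0$. Its momentum enters the other factors only polynomially, so its integral separates and is scaleless. By (b), only regions contribute to \eqref{eq_pole}.

\paragraph{Convergence.} The last ingredient is proved in App.~\ref{app_conv}.

\begin{lemma}[Existence of a convergent expansion]\label{lem_conv}
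The functions $W$ and $M$ continue meromorphically to all $\theta$ and $s$, and the poles of $M$ lie on a locally finite family of hyperplanes. Take any Laurent coefficient of $W$ along a generic line in $\theta$, for instance its value at a regular point. For small $P$ it is a finite sum of terms $P^\omega(\log P)^kf(P)$, with $f$ a convergent power series. Its Mellin transform is the corresponding Laurent coefficient of $M$.
\end{lemma}

The coefficients of such an expansion are fixed by the polar parts of its Mellin transform. At nonresonant masses these are given by \eqref{eq_pole}, which proves \eqref{eq_main}.

To separate the series, note that a region is determined by the number of legs on each line. Indeed, after removing the lines with legs, $H$ is the union of the components that contain hard vertices. By \eqref{eq_NR}, different regions thus have different $\mathrm{Im}\,\omega$. Each series therefore converges on its own, and the first part of the theorem follows.

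Every polar hyperplane of $M$ that involves $s$ is already visible at generic $\theta$ satisfying \eqref{eq_UV}. So the only such poles are the simple ones at $s=\omega(H)+m$, and their residues are meromorphic in $\theta$. Near any point, $M$ is then a finite sum of terms \eqref{eq_pole} plus a function whose poles do not depend on $s$. Taking a Laurent coefficient in $\theta$ and applying Lemma \ref{lem_conv} proves the second part. \hfill$\square$

\section{Nonlocal Signals from Pairs of Cuts}
\label{sec_nl}

\subsection{Graphs with arbitrary couplings}

In the nonlocal soft limit of \cite{QX}, all external vertices are hard and are divided into a left set and a right set. The total left momentum $\mb P$ is soft. Every other nontrivial partial sum, apart from $-\mb P$, is hard.

An \emph{irreducible cut} $C$ is the set of lines between two complementary connected subgraphs, one containing the left set and the other the right set. It is \emph{minimal} if it has the fewest lines. We write $\Delta_C=\sum_{e\in C}\Delta_e$. We write $C\preceq C'$ if the left side of $C$ and the right side of $C'$ have no vertex in common. In that case, $\G_{CC'}$ denotes the contribution \eqref{eq_GH} of the region whose two components are these sides.

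\begin{theorem}[Pairs of cuts]\label{thm_pair}
In the nonlocal soft limit, \eqref{eq_main} takes the form
\begin{equation}
\G=\G_{\mathrm{bg}}+\sum_{C\preceq C'}\G_{CC'},\qquad
\omega_{CC'}=\Delta_C+\Delta_{C'}-3-\sum_{v\ \mathrm{between}\ C,\,C'}\lambda_v .
\end{equation}
The background $\G_{\mathrm{bg}}$ is the convergent power series obtained by expanding the integrand in $P$.
\end{theorem}

\noindent\emph{Proof:} By (R1)--(R3), a region has either one component containing all external vertices, or a left component and a right component. Consider a connected piece of the graph formed by the vertices outside $H$. It has no external legs. If it touches only one component of $H$, no net momentum flows through it, so its soft factor separates and is scaleless.

In the first case, only the whole graph survives, and it gives $\G_{\rm bg}$. In the second case every such piece touches both components. This says exactly that the complement of each component is connected. The two components are then bounded by irreducible cuts $C\preceq C'$, and \eqref{eq_omega} gives the exponent. \hfill$\square$

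\medskip
The terms with $C\neq C'$ are the hybrid signals. A line shared by both cuts contributes $\pm2\nu_e$ to the frequency, and a line in only one cut contributes $\pm\nu_e$. The theorem shows that no other kind of nonlocal signal occurs at any loop order, which answers a question raised in Sec.~5.3 of \cite{QX}.

\subsection{Graphs with covariant internal vertices}

Expanding ${}_0F_1$ in \eqref{eq_Schw} and Fourier transforming gives the line in position space:
\begin{equation}
\label{eq_pos}
\widetilde G=\mathcal N\,\chi^\Delta\,{}_2F_1\Big(\frac\Delta2,\frac{\Delta+1}2;1+\mu;4\chi^2\Big),\qquad
\chi=\frac{zz'}{z^2+z'^2+x^2},\qquad\mathcal N=\frac{\Gamma[-\mu,\Delta]}{4\pi^{5/2}}.
\end{equation}
Let $b_{nn'}(x)\propto x^{-2(\Delta+n+n')}$ be the coefficient of $z^{\Delta+2n}z'^{\Delta+2n'}$ in $\widetilde G$. In particular, $b_{00}=\mathcal Nx^{-2\Delta}$.

\begin{theorem}[Exact cutting formula]\label{thm_cov}
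Suppose that $\lambda_v=0$ at every internal vertex. The external vertices are arbitrary. Then $\G_{CC'}=0$ for $C\neq C'$, to all orders in $P$. Under the assumptions of the first part of Theorem \ref{thm_main},
\begin{equation}
\label{eq_cov}
\G=\G_{\mathrm{bg}}+\sum_C\sum_{\cc,n,n'}\int\di^3\mb x\,e^{-\ii\mb P\cdot\mb x}
\Big[\T\G^{\mathrm{(L)}}_{\cc,n}\,\T\G^{\mathrm{(R)}}_{\cc,n'}\Big]_{\mb q_e\to-\ii\nabla_e}\prod_{e\in C}b^{(e)}_{n_en'_e}(x).
\end{equation}
The sum runs over all irreducible cuts, $\nabla_e$ acts only on $b^{(e)}$, and terms are collected by powers of $P$.
\end{theorem}
Every $\mb x$ integral in \eqref{eq_cov} is a derivative of
\begin{equation}
\label{eq_F}
F_a(P)\equiv\int\di^3\mb x\,\frac{e^{-\ii\mb P\cdot\mb x}}{x^{2a}}=\pi^{3/2}\,\frac{\Gamma(\frac32-a)}{\Gamma(a)}\Big(\frac P2\Big)^{2a-3}.
\end{equation}

It was argued in \cite{QX} that hybrid signals should vanish because conformal two-point functions are diagonal. We turn this idea into a proof with the Casimir equation familiar from conformal blocks \cite{DO}.

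\medskip\noindent\emph{Proof:}

1. \emph{Casimir equation.} By meromorphy, it is enough to treat $W$ with $\delta$ large, and with the $\mathrm{Re}\,\mu_e$ and the external $p_v$ larger still. Then \eqref{eq_pos} is twice differentiable and decays as a high power, so the integrations by parts below have no boundary terms.

The variable $\chi$ and the measure $z^{-4}\di z\,\di^3\mb x$ are invariant under the isometries of hyperbolic space. Integrating over the internal vertices therefore gives an invariant function of the external vertices. We obtain $W$ by integrating this function against
\begin{equation}
J=\prod_{v\ \text{external}}z_v^{\lambda_v}\,e^{-E_vz_v+\ii\mb K_v\cdot\mb x_v}
\end{equation}
and removing the overall $\delta$-function. The quadratic Casimir is
\begin{equation}
\mathcal C=\mathcal D(\mathcal D-3)+\mathcal J^2-\mathcal K_i\mathcal P_i .
\end{equation}
Here $\mathcal P_i=\partial_i$, $\mathcal D=z\partial_z+\mb x\cdot\nabla$, $\mathcal K_i=2x_i\mathcal D-(x^2+z^2)\partial_i$, and $\mathcal J$ is the angular momentum. Summing the generators over the left or right external vertices gives $\mathcal C_{\rm L}$ or $\mathcal C_{\rm R}$. These two agree on invariant functions.

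Move both operators onto $J$. They commute with translations, so each multiplies $J$ by a polynomial in the $z_v$ and the coordinate differences on its own side. Write $\mb K_v=\bar{\mb K}_v$, except at one left and one right vertex, where we add $\pm\mb P$. The $\bar{\mb K}_v$ sum to zero on each side. The polynomials then become derivatives with respect to $E_v$ and $\bar{\mb K}_v$ at fixed $\mb P$, and we find
\begin{equation}
\label{eq_Cas}
(\mathcal C_{\rm L}-\mathcal C_{\rm R})W=0 .
\end{equation}
The coefficients of these operators are polynomials in $\mb P$. At $\mb P=\mb0$ the last term of $\mathcal C$ annihilates $J$, which leaves
\begin{equation}
\mathcal C^0_{\rm L}=\mathcal D_{\rm L}(\mathcal D_{\rm L}-3)+\mathcal J_{\rm L}^2,\qquad
\mathcal D_{\rm L}=\sum_{v\ \text{left}}\Big(\lambda_v+E_v\partial_{E_v}+\bar{\mb K}_v\cdot\partial_{\bar{\mb K}_v}\Big),
\end{equation}
and similarly on the right.

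2. \emph{Unequal pairs.} Hold $E_v$ and $\bar{\mb K}_v$ fixed as $P\to0$. This loses no generality, since any other approach to the limit follows by substitution. The bounds of Lemma \ref{lem_sector} also hold for derivatives with respect to these variables. So \eqref{eq_Cas} passes to the residues of $M$, and it holds separately for the series of each region.

Let $A$ be the first coefficient in the series of $(C,C')$ that does not vanish identically. It satisfies $(\mathcal C^0_{\rm L}-\mathcal C^0_{\rm R})A=0$. By \eqref{eq_GH}, $A$ is a finite sum of products of a left Taylor coefficient, a right Taylor coefficient, and a function of the direction of $\mb P$.

A left coefficient converges when the $\mathrm{Re}\,\mu_e$ of its own lines are large enough, so dimensional analysis applies to it. It is an eigenfunction of $\mathcal D_{\rm L}$ with eigenvalue $3-\Delta_C-k$, for some integer $k\geq0$. It is also a component of a tensor, hence a finite sum of eigenfunctions of $\mathcal J^2_{\rm L}$. The same holds on the right. Thus $A$ is a finite sum of eigenfunctions of $\mathcal C^0_{\rm L}-\mathcal C^0_{\rm R}$, with eigenvalues
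\begin{equation}
(\Delta_C+k)(\Delta_C+k-3)-(\Delta_{C'}+k')(\Delta_{C'}+k'-3)+j(j+1)-j'(j'+1).
\end{equation}
For $C\neq C'$ these are nonzero polynomials in the $\mu_e$. So $A=0$ for generic $\mu_e$, and hence identically. This is a contradiction, and the whole series vanishes.

3. \emph{Equal pairs.} For $C=C'$ the soft graph has no integrated vertices. In each term of \eqref{eq_GH}, a line is a power of $q_e$ times a monomial in $\mb q_e$. Choose the $\Delta_e$ so that each line has total degree slightly above $-3$. The soft integral then converges absolutely. It is a convolution, and so equals the Fourier transform in \eqref{eq_cov}. Continuation in the $\Delta_e$ completes the proof. \hfill$\square$

\subsection{Discussions}

At lowest order, the integral in \eqref{eq_cov} is
\begin{equation}
\mathfrak M_C=F_{\Delta_C}(P)\prod_{e\in C}\mathcal N_e .
\end{equation}
At $\delta=0$ this is exactly the melon signal of \cite{QX}. For a cut with $D$ lines it is of size $P^{3(D-1)}$. The minimal cuts therefore give the entire leading signal at nonresonant masses, as anticipated in Theorem 4 of that work.

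The next order is equally simple. On the product $\prod_ex^{-2\Delta_e}$, the operator $\nabla_e$ acts as $\Delta_e/\Delta_C$ times the total gradient. Let $\T_1$ denote the Taylor polynomial of first order. For a UV finite graph whose minimal cuts have $D$ lines, we obtain
\begin{equation}
\G-\G_{\rm bg}=\sum_{C\ \text{minimal}}\sum_\cc\mathfrak M_C\,\Big[\T_1\G^{\rm(L)}_{\cc,0}\;\T_1\G^{\rm(R)}_{\cc,0}\Big]_{\mb q_e=(\Delta_e/\Delta_C)\mb P}+\mathcal O(P^{3D-1}).
\end{equation}
In words, the first correction follows from letting the cut lines share $\mb P$ in proportion to their complex dimensions.

\section{Examples}
\label{sec_ex}

\subsection{Hybrid signals with one vertex between the cuts}

Suppose that a single vertex, with exponent $\lambda$ and no line closing on itself, lies between $C$ and $C'$. The left and right sides are arbitrary. Let $A$ and $B$ be the sums of $\Delta_e$ over the lines joining this vertex to the left and right sides. Let $\Delta_0$ be the sum over the lines common to both cuts.

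The leading term of $\G_{CC'}$ is $\sum_\cc\G^{\rm(L)}_{\cc,0}\,\G^{\rm(R)}_{\cc,0}\,\mathfrak S$. The integral \eqref{eq_star}, together with the vertex weight in \eqref{eq_GW}, gives
\begin{align}
\label{eq_hyb}
\mathfrak S={}&\pi^{3/2}\cos\frac{\pi(A+B+\lambda)}2\;
\Gamma\begin{bmatrix}\frac{A+B+\lambda-3}2,\ \frac{A+B-\lambda}2,\ \frac{\lambda+A-B}2,\ \frac{\lambda-A+B}2\\ A,\ B,\ \lambda\end{bmatrix}\n\\
&\times F_{\Delta_0+(A+B-\lambda)/2}(P)\prod_{e\in C\cup C'}\mathcal N_e .
\end{align}
This holds for any number of loops. The factor $1/\Gamma(\lambda)$ vanishes at $\lambda=0$, which checks Theorem \ref{thm_cov}. It also vanishes at negative integers. This agrees with the observation in \cite{QX} that the hybrid signal of tree-level mixing disappears for integer $p\le-4$.

For $\lambda>0$, a hybrid signal can dominate even when the minimal cut is unique. Take one line to the left, two lines to the right, no common lines, $\lambda=2$ and $\delta=0$. The hybrid signal then has $\mathrm{Re}\,\omega=-1/2$, whereas the minimal cut has $\mathrm{Re}\,\omega=0$. Time-dependent internal couplings thus change the power counting in $P$.

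\subsection{Double bubble with equal masses}

Let lines $1,2$ join a left external vertex to a covariant internal vertex, and let lines $3,4$ join that vertex to a right external vertex. Take $\delta>0$ small, and set $A=\Delta_1+\Delta_2$ and $B=\Delta_3+\Delta_4$. There are two minimal cuts.

The right factor of the cut $\{1,2\}$ contains the integral over the internal vertex. Let $z'$ be the position of the right vertex. At large $z$, \eqref{eq_pos} gives
\begin{equation}
\mathcal N_3\mathcal N_4\,z'^B\int^\infty\frac{\di z}{z^4}\int\di^3\mb x\,\frac{z^{A+B}}{(z^2+x^2)^B}
=\mathcal N_3\mathcal N_4\,z'^B\,\pi^{3/2}\frac{\Gamma(B-\frac32)}{\Gamma(B)}\int^\infty\di z\,z^{A-B-1}.
\end{equation}
This has a pole $1/(B-A)$. The term for this cut is therefore infinite when all masses and all signs $\cc_e$ are equal. The other cut has the opposite pole.

By the second part of Theorem \ref{thm_main}, we add the two terms before taking the limit. Since $(P^{2A}-P^{2B})/(B-A)\to-2P^{2A}\log P$, the leading signal of frequency $4\nu$ is
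\begin{equation}
\label{eq_log}
-2\xi\,\log P\;\G^{\rm(L)}\G^{\rm(R)}\,\mathfrak M+\text{c.c.},\qquad
\xi=2\pi^{3/2}\mathcal N^2\cos(\pi A)\,\frac{\Gamma(A-\frac32)}{\Gamma(A)}.
\end{equation}
Here $A=3+2\ii\nu-2\delta$ and $\mathfrak M=\mathcal N^2F_A(P)$. Each hard factor is a contact integral,
\begin{equation}
\label{eq_contact}
2\cos\Big[\frac\pi2(p+A)\Big]\,\Gamma(1+p+A)\,E^{-1-p-A}.
\end{equation}
The coefficient $\xi$ has a finite nonzero limit as $\delta\to0$.

As a check, set $A=B$ in \eqref{eq_hyb} and let $\lambda\to0$. One finds $\mathfrak S\simeq(2\xi/\lambda)P^{-\lambda}\mathfrak M$, which contains the same logarithm. Such a logarithm is expected from the anomalous dimension of a two-particle operator \cite{CGH,GS}. It shows that the plain sum over minimal cuts must be modified even for a single self-interacting field.

\subsection{Squeezed bispectrum and local signals}

Now let one external vertex $v$ have soft momentum $P$ and soft energy $E$. Let the other external vertices be hard, with no further soft partial sums among them. The squeezed bispectrum has $E=P$. For the trispectrum with $k_1+k_2\gg k_3+k_4$, the dependence on $E/P$ contains both the local and the nonlocal signal.

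The argument of Theorem \ref{thm_pair} leaves the background, plus one region for each irreducible cut $C$ that separates $v$ from the hard vertices. Its exponent is $\Delta_C-\sum\lambda$, where the sum runs over the soft side of the cut. This gives the complete squeezed expansion at any loop order.

If the soft side is $v$ alone, the cut lines combine in position space into $[z/(z^2+x^2)]^{\Delta_C}$. For $E=P$, \eqref{eq_K1} and \eqref{eq_K2} give the leading soft factor
\begin{equation}
4\pi^2\cos\frac{\pi(p_v+\Delta_C)}2\;\frac{(P/2)^{\Delta_C-3/2}}{(2P)^{p_v+5/2}}\;
\Gamma\begin{bmatrix}p_v+1+\Delta_C,\ p_v+4-\Delta_C\\ \Delta_C,\ p_v+3\end{bmatrix}\prod_{e\in C}\mathcal N_e .
\end{equation}
The triangle of \cite{QX2} has $p_v=-2$ and $\Delta_C=3\pm2\ii\nu$. Its hard factor is the pinched coupling of that paper, times the bubble symmetry factor $1/2$, times \eqref{eq_contact} with $p=0$. Restoring the external legs, the product reproduces their Eq.~(23).

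\section{Conclusion and Outlook}
\label{sec_concl}

We have shown that on-shell factorization is the first term of an exact formula. Near a soft limit, every massive scalar graph is a finite sum of convergent series with factorized coefficients. Nonlocal signals correspond to pairs of cuts. Covariance of the internal vertices forces the two cuts to coincide, and resonant masses can turn the sum over cuts into logarithms. Since the series converge for complex $P$, they also give the exact discontinuity along a finite segment of the branch cut. This is input for dispersive methods \cite{LQX}.

Two limitations remain. Our proof shows that $P_0>0$ but does not determine it. Also, we have treated scalars with dS mode functions and no derivatives on the massive lines. Spin and chemical potentials, for which \cite{QX} discusses the leading term, would require an analog of \eqref{eq_Schw} and \eqref{eq_phi}. We leave these questions for future work.

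\appendix

\section{Proof of the Convergence Lemma}
\label{app_conv}

\paragraph{Euler integral.} We first remove all exponentials from $W$, in the spirit of \cite{BHL,KS}. Take the $\mathrm{Re}\,\mu_e$ large, and insert
\begin{align}
{}_0F_1\Big(1+\mu;\frac{b^2}4\Big)&=\frac{\Gamma(1+\mu)}{\sqrt\pi\,\Gamma(\frac12+\mu)}\int_{-1}^1\di\eta\,(1-\eta^2)^{\mu-1/2}e^{b\eta},\\
e^{-Ez}&=\frac z{2\sqrt\pi}\int_0^\infty\frac{\di\beta}{\beta^{3/2}}\,e^{-\beta E^2-z^2/(4\beta)}.
\end{align}
Taking absolute values only replaces the parameters by their real parts, up to a constant. The enlarged integral is thus still absolutely convergent.

With $\alpha_e=\ell_e^2$, the loop integral is proportional to $\mathcal U^{-3/2}e^{-\mathcal F/\mathcal U}$, where $\mathcal U$ and $\mathcal F$ are the Symanzik polynomials. The total exponent is $-Y_1-Y_2$, with
\begin{equation}
Y_1=\sum_e\frac{z^2+z'^2-2\eta_ezz'}{4\alpha_e}+\sum_{v\ \text{external}}\frac{z_v^2}{4\beta_v},\qquad
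Y_2=\frac{\mathcal F}{\mathcal U}+\sum_{v\ \text{external}}\beta_vE_v^2 .
\end{equation}
Integrate over the common scale of the $z_v$, and then over the common scale of the $\alpha_e$ and $\beta_v$. This replaces the exponentials by $\Gamma$ functions times powers of $Y_1$ and $Y_2$. After mapping the remaining variables to a cube, $W$ is a $P$-independent meromorphic factor times
\begin{equation}
\label{eq_Euler}
\mathcal I(\sigma;P)=\int_{[0,1]^N}\di^Nx\,\prod_jf_j(x,P)^{\sigma_j}.
\end{equation}
The exponents $\sigma_j$ are affine in $\theta$. The $f_j$ are polynomial in $x$, analytic in $P$, and positive in the open cube for $0<P\le1$. We include all $x_i$ and $1-x_i$ among them.

\paragraph{Three known theorems.}
\begin{enumerate}
\item[(i)] Consider an integral over a cube of a product of complex powers of functions that are analytic on the closed cube and positive inside it. It converges absolutely on an open set of exponents, and it continues meromorphically, with poles on a locally finite family of hyperplanes. This follows from resolution of singularities \cite{Atiyah}.
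\item[(ii)] For polynomials $f_j(x)$ over a field of characteristic zero, there is an identity $b(\sigma)\prod f_j^{\sigma_j}=\mathcal O\prod f_j^{\sigma_j+1}$. Here $\mathcal O$ is a differential operator in $x$ whose coefficients are polynomial in $x$ and $\sigma$, and $b\neq0$ is a product of affine forms with rational coefficients \cite{Bern,Sabbah}.
\item[(iii)] Consider the algebra generated by complex powers and logarithms of positive globally subanalytic functions. It is closed under absolutely convergent integration over some of the variables \cite{CCRS}.
\end{enumerate}
Analytic functions restricted to a compact cube are globally subanalytic. In one variable, a globally subanalytic function has a convergent Puiseux series at $P=0^+$. So for small $P$, an element of the algebra in (iii) is a finite sum of terms $P^\omega(\log P)^k$ times convergent power series.

\paragraph{Completing the proof.} Theorem (i), applied to the integral over $x$ and $P$, gives the continuation of $M$.

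Next apply (ii) over the field of functions meromorphic at $P=0$. Shrinking the unit of momentum if necessary, the finitely many coefficients of $\mathcal O$ are regular for $0<P\le1$. For large $\mathrm{Re}\,\sigma_j$ we can integrate by parts without boundary terms. Iteration expresses $\mathcal I(\sigma;P)$ as a finite combination of integrals \eqref{eq_Euler} whose exponents are raised as much as we wish. The coefficients are rational in $\sigma$, with $P$-independent denominators, and meromorphic in $P$.

This formula continues $\mathcal I$. It also bounds $\mathcal I$ by a power of $P$, locally uniformly in $\sigma$ away from the zeros of the denominators. For sufficiently negative $\mathrm{Re}\,s$, the Mellin transform therefore commutes with the continuation. By Cauchy's formula, it also commutes with taking Laurent coefficients.

Finally, expanding in $\sigma$ only inserts powers of $\log f_j$ into absolutely convergent integrals. By (iii), every Laurent coefficient of $W$ has the form stated in Lemma \ref{lem_conv}. \hfill$\square$

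\section{Useful Integrals}
\label{app_int}

The soft factor with one vertex uses a standard AdS integral \cite{FMMR}:
\begin{align}
\label{eq_star}
&\int_0^\infty\di z\,z^{\lambda-4}\int\di^3\mb y\,\Big(\frac z{z^2+y^2}\Big)^A\Big(\frac z{z^2+|\mb y-\mb x|^2}\Big)^B\n\\
&\qquad=\frac{\pi^{3/2}}2\,\Gamma\begin{bmatrix}\frac{A+B+\lambda-3}2,\ \frac{A+B-\lambda}2,\ \frac{\lambda+A-B}2,\ \frac{\lambda-A+B}2\\ A,\ B,\ \lambda\end{bmatrix}x^{\lambda-A-B}.
\end{align}
To derive it, combine the denominators with a Feynman parameter $w$. The $\mb y$ and $z$ integrals give the first two $\Gamma$ functions and a factor $[w(1-w)x^2]^{(\lambda-A-B)/2}$. The $w$ integral is then a beta function.

For real parameters, the Schwinger integrand of $\mathfrak S$ has a fixed sign. It converges when all $\Delta_e>0$, $|A-B|<\lambda<A+B$, $A+B+\lambda>3$ and $2\Delta_0+A+B-\lambda<3$. This set is open and nonempty, so \eqref{eq_hyb} equals the regularized integral of Sec.~\ref{sec_main}.

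For the squeezed bispectrum we use
\begin{align}
\label{eq_K1}
\int\di^3\mb x\,e^{-\ii\mb P\cdot\mb x}\Big(\frac z{z^2+x^2}\Big)^\Delta&=\frac{2\pi^{3/2}}{\Gamma(\Delta)}\Big(\frac P2\Big)^{\Delta-3/2}z^{3/2}K_{\Delta-3/2}(Pz),\\
\label{eq_K2}
\int_0^\infty\di z\,z^{a-1}e^{-Pz}K_b(Pz)&=\frac{\sqrt\pi}{(2P)^a}\,\frac{\Gamma[a+b,\,a-b]}{\Gamma(a+\frac12)}.
\end{align}

\end{document}
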